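\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pphi}{{}^p\varphi}
\newcommand{\tl}[1]{\widetilde{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
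\newtheorem{example}[theorem]{\sc Example}

\title{Bifurcation sets of non-degenerate polynomials and essential faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bifurcation set of every polynomial function $f$ on $\CC^n$ which is non-degenerate at infinity and has an $n$-dimensional Newton polyhedron at infinity. The faces which produce bifurcation values are singled out by a homological condition on the cone over this polyhedron. This decides, in all dimensions, which of the candidate values of N\'emethi--Zaharia are bifurcation values, $f(0)$ included. Examples show that torsion and twisted coefficients cannot be left out of the answer.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $f\colon\CC^n\to\CC$ be a polynomial function, $n\ge2$. A number $b\in\CC$ is a \emph{bifurcation value} of $f$ if $f$ is not a $C^\infty$ trivial fibration over any neighborhood of $b$. These values form a finite set $B_f$, which contains the set $f(\Sing f)$ of critical values. Its other elements come from the behavior of $f$ at infinity. For $n=2$ they are detected by the jump
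\begin{equation}
E_f(b)=(-1)^{n-1}\left\{\chi_c(f^{-1}(b+\e))-\chi_c(f^{-1}(b))\right\}\qquad(0<\e\ll1)
\end{equation}
of the Euler characteristic of the fibers (\cite{S}, \cite{H-L}). In higher dimensions this remains true if the singularities at infinity are isolated in a suitable sense (\cite{P}, \cite{S-T}).

Write $f=\sum_va_vx^v$, and let $\Gamma_\infty(f)\subset\RR^n_+$ be the convex hull of the origin and the exponents $v$ with $a_v\ne0$. For $\gamma\subset\RR^n$ put $f_\gamma=\sum_{v\in\gamma}a_vx^v$. One calls $f$ \emph{non-degenerate at infinity} if, for each face $\gamma\not\ni0$ of $\Gamma_\infty(f)$, the hypersurface $f_\gamma=0$ of $T=(\CC^*)^n$ is smooth and reduced \cite{K}. As in Takeuchi \cite{T}, \emph{our standing assumption is that $f$ is non-degenerate at infinity and $\dim\Gamma_\infty(f)=n$.}

If $f$ contains a pure power of each variable, then $B_f=f(\Sing f)$ (\cite{K}, \cite{B}). In general, a face $\gamma\ni0$ of positive dimension is called \emph{atypical} if its cone in the dual fan is not contained in $\RR^n_+$. Let $K_f$ consist of $f(\Sing f)$, $f(0)$ and the critical values of $f_\gamma|_T$ for all atypical $\gamma$. N\'emethi and Zaharia \cite{N-Z} proved that $B_f\subset K_f$. The reverse inclusion is known as their conjecture.

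Extending work of Zaharia \cite{Z}, Takeuchi \cite[Theorem 1.6]{T} proved that a regular value $b\in K_f\setminus\{f(0)\}$ lies in $B_f$ under three hypotheses on the atypical faces which have $b$ as a critical value. Their critical points must be isolated, all these faces must meet $\Int\RR^n_+$, and one of them must have a dual cone which is simplicial or of dimension at most three. Related questions for maps defined on $T$ were treated by Esterov \cite{E}. On $\CC^n$ some hypothesis is needed. For instance
\begin{equation}\label{eq:easy}
f=x_3+x_1+(x_1x_2)^2-2x_1x_2
\end{equation}
satisfies our standing assumption and has $K_f=\{0,-1\}$, but it is a coordinate function, so that $B_f=\emptyset$ (see also Remark \ref{rem:three}). The problem is therefore to decide which elements of $K_f$ belong to $B_f$. We solve it with no further hypothesis.

Let $C\subset\RR^n_+$ be the cone generated by $\Gamma_\infty(f)$. Its faces $\tau\preceq C$ correspond to the faces of $\Gamma_\infty(f)$ through the origin. Let $L_\tau$ be the linear span of $\tau$. We view $f_\tau$ as a function on the torus $T_\tau=\Spec\CC[L_\tau\cap\ZZ^n]$ and denote its set of critical values by $K_\tau$. In particular $K_{\{0\}}=\{f(0)\}$.

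For $\rho\succeq\tau$ let $\rho/\tau$ be the image of $\rho$ in $\RR^n/L_\tau$. We equip this space with the image of the lattice $\ZZ^n$. Let $\Theta_\tau$ be the convex hull of the non-zero lattice points of $C/\tau$. We write $\vol(\rho/\tau)$ for the volume of $(\rho/\tau)\setminus\Theta_\tau$ in $L_\rho/L_\tau$, normalized so that a unimodular simplex has volume one, and we set $\vol(\tau/\tau)=1$.

\begin{definition}\label{def:m}
For $b\in\CC$ define integers $m_\tau(b)$, by induction on $\tau\preceq C$, through
\begin{equation}\label{eq:m}
\sum_{\rho\preceq\tau}\vol(\tau/\rho)\,m_\rho(b)=(-1)^{\dim\tau-1}\left\{\chi_c(f_\tau^{-1}(b+\e))-\chi_c(f_\tau^{-1}(b))\right\},
\end{equation}
the fibers being taken in $T_\tau$. Put $\tl K_\tau=\{b\in\CC\mid m_\tau(b)\ne0\}$.
\end{definition}

We shall see that $m_\tau(b)\ge0$ and $K_\tau\subset\tl K_\tau\subset\bigcup_{\rho\preceq\tau}K_\rho$. Our second definition involves only the cone $C$, and not the coefficients of $f$. Choose a triangulation $\TT_\tau$, with lattice vertices, of the complex of bounded faces of $\Theta_\tau$. We include the empty simplex in $\TT_\tau$. For $\sigma\in\TT_\tau$ let $G_{\tau,\sigma}\subset\CC^n$ be defined by the equations $x^v=1$, where $v$ runs through the points of $C\cap\ZZ^n$ whose image in $C/\tau$ is $0$ or a vertex of $\sigma$. Set
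\begin{equation}
G_\tau=G_{\tau,\emptyset},\qquad Y_\tau=\bigcup_{\emptyset\ne\sigma\in\TT_\tau}\sigma\times G_{\tau,\sigma}\ \subset\ (C/\tau)\times G_\tau .
\end{equation}
By $(G_\tau,Y_\tau)$ we mean the pair given by the mapping cylinder of the projection $Y_\tau\to G_\tau$. Finally let $J$ be the set of the indices $j$ such that $x_j$ divides $f-f(0)$, that is, such that $v_j>0$ for all $v\in C\setminus\{0\}$. Put
\[
U=\{x\in\CC^n\mid x_j\neq0\text{ for all }j\in J\}.
\]
Then $\pi_1(U)=\ZZ^J$, and $G_\tau\subset U$ for $\tau\ne\{0\}$.

\begin{definition}\label{def:ess}
A face $\tau\preceq C$ is \emph{essential} if $H_*(G_\tau,Y_\tau)\ne0$. Here the coefficients are taken in $\ZZ$ if $\tau=\{0\}$, and in the local system $\ZZ[\pi_1(U)]$ otherwise.
\end{definition}

If $J=\emptyset$, this is ordinary integral homology for all $\tau$. The notion does not depend on the triangulation (Proposition \ref{prop:model}). Our main result is the following.

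\begin{theorem}\label{thm:main}
Let $f\colon\CC^n\to\CC$ be non-degenerate at infinity with $\dim\Gamma_\infty(f)=n$. Then
\begin{equation}
B_f=f(\Sing f)\ \cup\bigcup_{\tau\ \mathrm{essential}}\tl K_\tau .
\end{equation}
\end{theorem}

We also compute the cohomology which vanishes at $b$. A local system $\LL$ of rank one over a field is \emph{admissible at $b$} if it is defined on $U$ when $b\ne f(0)$, and on $\CC^n$ when $b=f(0)$.

\begin{theorem}\label{thm:betti}
Let $b\in\CC$, let $D$ be a small disc centered at $b$, and let $t\in D\setminus\{b\}$. For every $\LL$ admissible at $b$ and every $j$ we have
\begin{equation}\label{eq:betti}
\dim H^j(f^{-1}(D),f^{-1}(t);\LL)=\sum_{\tau:\ b\in\tl K_\tau}m_\tau(b)\,\dim H^{j-\dim\tau}(G_\tau,Y_\tau;\LL).
\end{equation}
A regular value $b$ lies in $B_f$ if and only if one of these numbers is non-zero.
\end{theorem}

Call $\rho\preceq C$ a \emph{coordinate face} if $L_\rho$ is a coordinate subspace of $\RR^n$; this includes $\{0\}$ and $C$. The integer
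\begin{equation}\label{eq:nu}
\nu(\tau)=\sum_{\rho\succeq\tau,\ \rho\ \mathrm{coordinate}}(-1)^{n-\dim\rho}\vol(\rho/\tau)
\end{equation}
is an analogue of Kouchnirenko's Newton number.

\begin{corollary}\label{cor:main}
{\rm(i)} If $\tau$ is essential, then $K_\tau\subset B_f$. Every face with $\nu(\tau)\ne0$ is essential.

{\rm(ii)} Suppose that $\Gamma_\infty(f)$ contains a set of generators of the semigroup $C\cap\ZZ^n$, and that $f$ is generic among the polynomials with this polyhedron. Then $B_f=f(\Sing f)\cup\bigcup_{\tau\ \mathrm{essential}}K_\tau$.
\end{corollary}

A face which meets $\Int\RR^n_+$ has $\nu(\tau)=\vol(C/\tau)>0$. So (i) covers all the bifurcation values found in \cite[Theorem 1.6]{T}. In low dimensions the answer takes a simpler form.

\begin{theorem}\label{thm:three}
Let $n\le3$ and let $b$ be a regular value of $f$. Then $b\in B_f$ if and only if either $E_f(b)>0$, or $b=f(0)$ and $J\ne\emptyset$.
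\end{theorem}

This fails for $n=4$ (Example \ref{ex:four}). For $n=5$ there are bifurcation values which rational cohomology does not detect, and for $n=6$ there are some which integral cohomology does not detect. Whether a value lies in $B_f$ may even depend on whether two exponents of $f$ are coprime (Example \ref{ex:tors}).

The idea of working with direct images on the singular toric variety of $C$ is taken from \cite{T}. There we use the index formula for vanishing cycles and the computation of complex links by Matsui--Takeuchi \cite{M-T}. The relation \eqref{eq:m} is a counterpart of the factorization of the principal $A$-determinant \cite{GKZ}. The space $Y_\tau$ is modeled on the skeleta of Ruddat--Sibilla--Treumann--Zaslow \cite{RSTZ}. We show that its construction defines an exact functor on perverse sheaves, and then pass from Euler characteristics to Betti numbers as in Massey \cite[Section 2]{M}. This gives \eqref{eq:betti}.

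It remains to construct a trivialization when all the groups in \eqref{eq:betti} vanish. For $n\ge4$ we use the $s$-cobordism theorem, in the spirit of L\^e--Ramanujam \cite{L-R}. For $n\le3$ we analyze the cones which can occur and construct a vector field.

\section{Review on vanishing cycles and fibrations}\label{sec:2}

Our sheaves are sheaves of vector spaces over a field $k$ of any characteristic; see \cite{D} and \cite{K-S}. For a regular function $g$ let $\pphi_g=\varphi_g[-1]$ be the shifted vanishing cycle functor. It is exact for the perverse $t$-structures and commutes with proper direct images. If $\F$ is constructible for a Whitney stratification, then $\pphi_g(\F)$ is supported in the stratified critical locus of $g$.

For a constructible complex $\G$ on the line $\CC_z$ we write $\pphi_b(\G)=\pphi_{z-b}(\G)_b$. This is the relative cohomology $R\Gamma(D,t;\G)$, with $D$ and $t$ as in Theorem \ref{thm:betti}. It vanishes if and only if the cohomology sheaves of $\G$ are locally constant near $b$.

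The following index formula is due to Dubson, Ginsburg, L\^e and Sabbah. For arbitrary $k$ it is contained in \cite[Theorem 1.1]{M}.

\begin{proposition}\label{prop:index}
Let $X\subset\CC^N$ be a closed subvariety with a Whitney stratification by connected strata $S$, and let $\F$ be constructible for it. Let $g$ be a polynomial on $\CC^N$ and $q$ an isolated stratified critical point of $g|_X$. Then
\[
\chi\bigl(\pphi_{g-g(q)}(\F)_q\bigr)=\sum_Sm_S(q)\,c_S(\F).
\]
Here $m_S(q)\geq 0$ is the intersection multiplicity of the graph of $dg$ and $\overline{T^*_S\CC^N}$ at $(q,dg(q))$. The number $(-1)^{\dim S}c_S(\F)$ is the Euler characteristic, with coefficients in $\F$, of a normal slice to $S$ relative to the complex link.
\end{proposition}

\begin{proposition}[{\cite[Part II, Section 1.2]{G-M}}]\label{prop:lef}
Let $Z$ be a smooth connected variety, $\phi\colon Z\to\PP^N$ a morphism with finite fibers, and $\Lambda$ a generic linear subspace of codimension $c$. Then $\pi_i(\phi^{-1}(\Lambda))\to\pi_i(Z)$ is bijective for $i<\dim Z-c$.
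\end{proposition}

\begin{lemma}\label{lem:coef}
Let $(A,A')$ have the homotopy type of a finite CW pair, and let $A\to U$ be a continuous map. Then $H_*(A,A';\ZZ[\pi_1(U)])=0$ if and only if $H_*(A,A';\LL)=0$ for all local systems $\LL$ of rank one on $U$ over all fields. Likewise $H_*(A,A';\ZZ)=0$ if and only if $H_*(A,A';k)=0$ for all fields $k$. Over fields, homology may be replaced by cohomology.
\end{lemma}

\begin{proof}
The cellular chains form a bounded complex of finite free modules over $\ZZ[\ZZ^J]$ or $\ZZ$. If it is acyclic, it is contractible. If not, its lowest non-zero homology survives modulo some maximal ideal, by Nakayama's lemma. Finally $H^*(A,A';\LL)$ is dual to $H_*(A,A';\LL^\vee)$.
\end{proof}

Let $b$ be a regular value of $f$, and put $W_t=f^{-1}(t)$. Choose $R>0$ such that $R^2$ exceeds all the critical values of $|x|^2$ on $W_b$. Choose an open disc $D$ centered at $b$ such that $D\cap B_f\subset\{b\}$ and the sphere $|x|=R$ is transversal to $W_t$ for all $t\in D$. Set
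\begin{equation}\label{eq:N}
W=f^{-1}(D),\qquad N=W\cap\{|x|\le R\},\qquad N_t=N\cap W_t .
\end{equation}
Then $N\to D$ is a trivial fibration, and $W_b$ is obtained from $N_b$ by attaching an open collar $\partial N_b\times[0,\infty)$. The next lemma is a simple instance of the exhaustion method of Meigniez \cite{Me}.

\begin{lemma}\label{lem:triv}
If for every $t\in D$ the fiber $W_t$ is obtained from $N_t$ by attaching an open collar, then $b\notin B_f$.
\end{lemma}

\begin{proof}
Call a closed submanifold with boundary $N'\subset W$ of codimension zero \emph{good} if $f|_{N'}$ is proper, $f|_{\partial N'}$ is a submersion, and each $W_t$ is obtained from $N'_t=N'\cap W_t$ by attaching an open collar. Thus $N$ is good. We claim that every compact set $A\subset W$ lies in the interior of a good submanifold.

Take $R_1>R$ with $A\subset\{|x|<R_1\}$. Take a disc $D_1\subset D$ around $b$ over which all the spheres with radius in $[R,R_1]$ are transversal to the fibers. Let $r\colon D\to[R,R_1]$ be smooth, equal to $R_1$ near $b$, and equal to $R$ outside a compact subset of $D_1$. Then $N'=\{x\in W\mid |x|\le r(f(x))\}$ is good, because the gradient flow of $|x|^2$ gives a diffeomorphism of $W_t$ which carries $N_t$ to $N'_t$. The interior of $N'$ contains the part of $A$ over a neighborhood of $b$.

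The rest of $A$ lies over finitely many compact sets, each contained in an open disc $V\subset D\setminus\{b\}$. We enlarge $N'$ over these discs one at a time. A trivialization of $f$ over $V$ gives a connection. Modify it in a neighborhood of $\partial N'$ which is proper over $V$, so that it becomes tangent to $\partial N'$. It remains complete, and hence trivializes the pair $(W,N')$ over $V$. The complement of $\Int N'$ over $V$ is then $\partial N'_{t_0}\times[0,\infty)\times V$, where $t_0\in V$. Add to $N'$ the points $(y,s,t)$ with $s\le\beta(t)$, where $\beta\ge0$ is smooth, has compact support in $V$, and is large on the given compact set. The result is good and contains $N'$. This proves the claim.

Let $D'\Subset D$ be a smaller disc around $b$. By the claim, $f^{-1}(\overline{D'})$ is exhausted by its intersections with good submanifolds $N^1,N^2,\dots$, each intersection lying in the interior of the next submanifold. Over $D'$ the boundaries $\partial N^i$ are disjoint and form a locally finite family. So there is a connection tangent to all of them. Its horizontal paths cannot leave any $N^i$. Hence it is complete and trivializes $f$ over $D'$.
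\end{proof}

\section{Some toric varieties attached to $f$}\label{sec:3}

Let $X=\Spec\CC[C\cap\ZZ^n]$. It is Whitney stratified by its $T$-orbits $T_\tau$, $\tau\preceq C$. We call the point $T_{\{0\}}$ the vertex, and we write $X_\tau=\bigsqcup_{\rho\succeq\tau}T_\rho$ for the affine open subset in which $T_\tau$ is closed. The inclusion $C\subset\RR^n_+$ gives an equivariant birational morphism $p\colon\CC^n\to X$, and
\[
f=F\circ p
\]
for a regular function $F$ on $X$ with $F|_{T_\tau}=f_\tau$. The functions $\theta_i=x_i\partial_if$ are also regular on $X$. They are the derivatives of $F$ along the generators of the torus action. So the zero set $\Sigma$ of $\theta=(\theta_1,\dots,\theta_n)$ is the stratified critical locus of $F$. Put $\Sigma_b=\Sigma\cap F^{-1}(b)$.

Let $\overline X$ be the projective toric variety of $\Gamma_\infty(f)$. The monomials with exponents in $\Gamma_\infty(f)$ are sections of an ample line bundle on $\overline X$, which they generate. If $s_0$ denotes the section $x^0$, then $X=\{s_0\ne0\}$. The orbits in $\overline X\setminus X$ correspond to the faces $\gamma\not\ni0$. The following fact goes back to Kouchnirenko \cite{K}. It shows that the isolatedness hypothesis of \cite{T} always holds.

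\begin{lemma}\label{lem:finite}
The map $\theta\colon X\to\CC^n$ is proper. In particular $\Sigma$ is finite.
\end{lemma}

\begin{proof}
If $0\notin\gamma$, then $f_\gamma$ is a linear combination of the $x_i\partial_if_\gamma$, by Euler's relation. By non-degeneracy the latter have no common zero in $T$. So the sections $x_i\partial_if$ have no common zero on $\{s_0=0\}$, and $|\theta|$ tends to infinity at the boundary of $X$. A compact subvariety of the affine variety $X$ is finite.
\end{proof}

Let $D_T(X)$ be the category of bounded complexes which are constructible for the orbit stratification. By equivariance it contains $Rp_*k$ and $Rp_!k$, and also $R(p|_U)_*\LL$ for every local system $\LL$ of finite rank on $U$. We denote this last complex simply by $Rp_*\LL$.

\begin{lemma}\label{lem:local}
For $\F\in D_T(X)$ and $b\in\CC$ we have
\[
\pphi_b(RF_*\F)\simeq\bigoplus_{q\in\Sigma_b}\pphi_{F-b}(\F)_q\simeq\pphi_b(RF_!\F).
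\]
\end{lemma}

\begin{proof}
Let $\mathcal X=\{f=ts_0\}\subset\overline X\times\CC_t$, and let $g\colon\mathcal X\to\CC$ be the projection, which is proper. The graph of $F$ gives an open embedding $\iota\colon X\to\mathcal X$ with $g\circ\iota=F$. The equation of $\mathcal X$ cuts $O\times\CC$ transversally for each orbit $O$. For $O\subset X$ this is seen by differentiating in $t$, and for the other orbits it is the non-degeneracy. The intersections thus form a Whitney stratification of $\mathcal X$, for which $R\iota_*\F$ and $\iota_!\F$ are constructible. The strata outside $X$ are products with $\CC$. Hence the stratified critical locus of $g$ is $\Sigma$. Now use the compatibility of vanishing cycles with $Rg_*$.
\end{proof}

Embed $X$ in some $\CC^N$ by generators of $C\cap\ZZ^n$, and extend $F$ to a polynomial on $\CC^N$. Proposition \ref{prop:index} gives numbers $m_\tau(q)\geq 0$ for $q\in\Sigma$, and numbers $c_\tau(\F)$ for $\F\in D_T(X)$. Note that $m_\tau(q)>0$ if $q\in T_\tau$, and $m_\tau(q)=0$ if $q\notin\overline{T_\tau}$.

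By \cite[Theorem 4.3]{M-T}, for $\rho\succ\tau$ the part of the complex link of $T_\tau$ which lies in $T_\rho$ has Euler characteristic $(-1)^{\dim\rho-\dim\tau-1}\vol(\rho/\tau)$. If $\chi_\rho(\F)$ denotes the Euler characteristic of a stalk of $\F$ on $T_\rho$, it follows that
\begin{equation}\label{eq:cc}
c_\tau(\F)=\sum_{\rho\succeq\tau}(-1)^{\dim\rho}\vol(\rho/\tau)\,\chi_\rho(\F).
\end{equation}
Apply Lemma \ref{lem:local}, Proposition \ref{prop:index} and \eqref{eq:cc} to the extension by zero $k_{T_\tau}[\dim\tau]$. We find that the sums $\sum_{q\in\Sigma_b}m_\tau(q)$ solve the system \eqref{eq:m}. Therefore
\begin{equation}\label{eq:mq}
m_\tau(b)=\sum_{q\in\Sigma_b}m_\tau(q).
\end{equation}
This proves the assertions made after Definition \ref{def:m}.

For $I\subset\{1,\dots,n\}$ the map $p$ sends the coordinate torus $(\CC^*)^I$ onto $T_\rho$, where $\rho=C\cap\RR^I$. The fibers are tori of dimension $|I|-\dim\rho$. So $\chi_\rho(Rp_!k)$ equals $1$ if $\rho$ is a coordinate face, and $0$ otherwise. Verdier duality preserves the Euler characteristics of stalks, and thus
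\begin{equation}\label{eq:cnu}
c_\tau(Rp_!k[n])=c_\tau(Rp_*k[n])=\nu(\tau).
\end{equation}

We now relate the pairs $(G_\tau,Y_\tau)$ to the perverse cohomology of $Rp_*\LL$.

\begin{proposition}\label{prop:model}
Let $\LL$ be a local system of rank one on $\CC^n$, or, if $\tau\neq\{0\}$, on $U$. Then for all $j$
\[
c_\tau\bigl({}^pH^j(Rp_*\LL)\bigr)=\dim H^{j-\dim\tau}(G_\tau,Y_\tau;\LL).
\]
\end{proposition}

\begin{proof}
Let $d=\dim\tau$. Fix a basis of $L_\tau\cap\ZZ^n$, and lift each vertex of $\TT_\tau$ to a point of $C\cap\ZZ^n$. For a simplex $\sigma\in\TT_\tau$ with $|\sigma|$ vertices, let $A_\sigma$ consist of this basis and the lifts of the vertices of $\sigma$. These are $d+|\sigma|$ linearly independent vectors. Define open sets
\[
V_\sigma=\{y\in X_\tau\mid \operatorname{Re}y^v>0\text{ for all }v\in A_\sigma\}.
\]
Let $P$ be the complex of sheaves on $X$ which has $\bigoplus_{|\sigma|=i}k_{V_\sigma}$ in degree $-i$, with the simplicial boundary as differential. Put
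\[
\Phi(\F)=R\Hom(P,\F)[-d]\qquad(\F\in D_T(X)).
\]
There is a spectral sequence
\begin{equation}\label{eq:ss}
\bigoplus_{|\sigma|=i}H^l(V_\sigma;\F)\Longrightarrow H^{i+l+d}\Phi(\F).
\end{equation}

\smallskip\noindent
\emph{Step 1: $\Phi$ is right $t$-exact, and $\chi(\Phi(\F))=c_\tau(\F)$.}
Given $\sigma$, let $\rho\succeq\tau$ be the smallest face with $\sigma\subset\rho/\tau$. Then $V_\sigma\subset X_\rho\simeq T_\rho\times X'$, where $X'$ is an affine toric variety with a fixed point. Since $A_\sigma\subset L_\rho$, we have $V_\sigma=(V_\sigma\cap T_\rho)\times X'$. A one-parameter subgroup contracts $X'$ to the fixed point, and $\F$ is locally constant along its orbits. By the contraction property of conic sheaves \cite[Proposition 3.7.5]{K-S},
\[
R\Gamma(V_\sigma;\F)\simeq R\Gamma(V_\sigma\cap T_\rho;\F).
\]
The characters in $A_\sigma$ define a surjection $T_\rho\to(\CC^*)^{d+|\sigma|}$, and $V_\sigma\cap T_\rho$ is the preimage of a convex set containing the unit. It is therefore homotopy equivalent to the maximal compact subgroup of the kernel, whose dimension is $\dim\rho-d-|\sigma|$.

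If $\F\in{}^pD^{\le0}$, then $\F|_{T_\rho}$ lies in degrees $\le-\dim\rho$. Hence $H^l(V_\sigma;\F)=0$ for $l>-d-|\sigma|$, and \eqref{eq:ss} gives $\Phi(\F)\in D^{\le0}$.

The compact group above has Euler characteristic zero unless it is finite. It is finite exactly when $\sigma$ is a maximal simplex in $\rho/\tau$, and then its order is the normalized volume of the convex hull of $0$ and $\sigma$. These volumes add up to $\vol(\rho/\tau)$. So \eqref{eq:ss} and \eqref{eq:cc} give $\chi(\Phi(\F))=c_\tau(\F)$ for every $\F$.

\smallskip\noindent
\emph{Step 2: $\Phi$ is left $t$-exact.}
Let $j_\rho\colon T_\rho\to X$ be the inclusion. Every $\F\in D_T(X)$ is an iterated extension of the complexes $Rj_{\rho*}j_\rho^!\F$. If $\F\in{}^pD^{\ge0}$, then $j^!_\rho\F$ lies in degrees $\ge-\dim\rho$. Also $j_\rho^{-1}P=0$ unless $\rho\succeq\tau$. It is thus enough to show, for $\rho\succeq\tau$ and a local system $\mathcal M$ on $T_\rho$, that $R\Hom(j_\rho^{-1}P,\mathcal M)$ lies in degrees $\ge e:=\dim\rho-d$.

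The set $V_\sigma$ meets $T_\rho$ exactly when $\sigma$ belongs to the subcomplex $\TT'$ of the simplices in $\rho/\tau$. Let $\tl V_\sigma$ be its preimage in the universal covering of $T_\rho$. Our complex is obtained by applying $\Hom_{k[\pi_1(T_\rho)]}(\,\cdot\,,\mathcal M_y)$, for a base point $y$, to the total complex of the singular chains $C_*(\tl V_\sigma;k)$, $\sigma\in\TT'$, with degrees raised by $|\sigma|$. This total complex consists of free modules. So it suffices to prove that it has no homology in degrees $<e$.

By the independence of $A_\sigma$, the components of $\tl V_\sigma$ are convex sets indexed by $\ZZ^{A_\sigma}$. As a complex of vector spaces, the total complex is therefore quasi-isomorphic to a direct sum of copies of
\[
\bigoplus_{\sigma\in\TT'}\ \bigotimes_{w\text{ a vertex of }\sigma}k[\ZZ],
\]
where the differential applies the augmentation $k[\ZZ]\to k$ to one factor at a time. This is the chain complex of an inflation of $\TT'$ in the sense of \cite{BWW}. Write $k[\ZZ]=k\oplus\mathfrak a$, where $\mathfrak a$ is the augmentation ideal, and collect the terms according to the set $\sigma$ of the factors equal to $\mathfrak a$. The complex splits as
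\[
\bigoplus_{\sigma\in\TT'}\mathfrak a^{\otimes|\sigma|}\otimes\tl C_{*-|\sigma|-1}(\operatorname{link}_{\TT'}\sigma;k).
\]
For $e=0$ there is nothing to prove. For $e>0$ the complex $\TT'$ triangulates a ball of dimension $e-1$. So the link of $\sigma$ has no reduced homology below degree $e-1-|\sigma|$, as required.

\smallskip\noindent
\emph{Step 3.} By Steps 1 and 2, $\dim H^j\Phi(\F)=\chi(\Phi({}^pH^j\F))=c_\tau({}^pH^j\F)$. Now take $\F=Rp_*\LL$. Then $\Phi(\F)[d]$ is the total complex of the cochains $C^*(p^{-1}V_\sigma;\LL)$. Let $I$ be the set of the indices which occur in the vectors of $A_\sigma$. Then $p^{-1}V_\sigma$ is the product of $\CC^{n-|I|}$ and the preimage of a convex set under the surjection $(\CC^*)^I\to(\CC^*)^{d+|\sigma|}$, while $G_{\tau,\sigma}$ is the product of $\CC^{n-|I|}$ and the kernel. So the inclusions $G_{\tau,\sigma}\subset p^{-1}V_\sigma$ are homotopy equivalences. Finally $Y_\tau$ is the homotopy colimit of the $G_{\tau,\sigma}$, $\sigma\ne\emptyset$. Hence the total complex of the $C^*(G_{\tau,\sigma};\LL)$, $\sigma\in\TT_\tau$, computes $H^*(G_\tau,Y_\tau;\LL)$.
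\end{proof}

We shall also need the fundamental groups of all the smooth fibers. For non-degenerate hypersurfaces the following is due to Oka (see \cite{O}).

\begin{lemma}\label{lem:pi}
Let $n\ge4$, and let $b$ be any regular value of $f$. Then $Z=f^{-1}(b)\cap T$ is connected, and $\pi_1(Z)\to\pi_1(T)$ is an isomorphism.
\end{lemma}

\begin{proof}
The lattice points of $\Gamma_\infty(f)$ define a finite morphism $\phi\colon\overline X\to\PP^N$. We have $Z=T\cap\phi^{-1}(H)$, where $H$ is the hyperplane $f=bs_0$. Outside the finite set $\Sigma_b$, the restriction of $\phi$ to each orbit is transversal to $H$. A generic hyperplane $H'$ avoids $\phi(\Sigma_b)$. By Bertini's theorem $H\cap H'$ is then transversal to all the orbits.

The subspaces $\Lambda$ of codimension two with this property form a Zariski open, hence connected, subset of the Grassmannian. Over it the varieties $T\cap\phi^{-1}(\Lambda)$ form a locally trivial family, by Thom's isotopy lemma. So the conclusion of Proposition \ref{prop:lef} for $\phi|_T$ holds for all such $\Lambda$. Since $n-2\ge2$, the inclusion $Z\cap\phi^{-1}(H')\subset T$ is bijective on $\pi_0$ and $\pi_1$. The same holds for $Z\cap\phi^{-1}(H')\subset Z$, by Proposition \ref{prop:lef} applied to the components of $Z$.
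\end{proof}

\section{Bifurcation sets of non-degenerate polynomials}\label{sec:4}

We first prove \eqref{eq:betti}. Let $\F=Rp_*\LL$. By Lemma \ref{lem:local} the left-hand side equals $\sum_{q\in\Sigma_b}\dim H^j\pphi_{F-b}(\F)_q$. The functor $\pphi_{F-b}$ is $t$-exact, and on $D_T(X)$ its values have finite support. So Proposition \ref{prop:index} gives
\[
\dim H^j\pphi_{F-b}(\F)_q=\chi\bigl(\pphi_{F-b}({}^pH^j\F)_q\bigr)=\sum_\tau m_\tau(q)\,c_\tau({}^pH^j\F).
\]
Now \eqref{eq:betti} follows from \eqref{eq:mq} and Proposition \ref{prop:model}. Here we use that $m_{\{0\}}(b)$ equals $1$ for $b=f(0)$, and $0$ otherwise.

Let us call $b$ \emph{cohomologically trivial} if the left-hand side of \eqref{eq:betti} vanishes for all $j$ and all admissible $\LL$. In this case $Rf_*\LL$ has locally constant cohomology sheaves near $b$ for all admissible $\LL$. By Verdier duality, so has $Rf_!\LL$. In particular $E_f(b)=0$.

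\begin{lemma}\label{lem:coh}
A value $b$ is cohomologically trivial if and only if $m_\tau(b)=0$ for all essential faces $\tau$. If $J\ne\emptyset$, then $f(0)$ is not cohomologically trivial.
\end{lemma}

\begin{proof}
If $b\ne f(0)$ or $J=\emptyset$, the equivalence follows from \eqref{eq:betti} and Lemma \ref{lem:coef}. Suppose that $b=f(0)$ and $j\in J$. Every vertex $w$ of $\TT_{\{0\}}$ has $w_j>0$, so $x_j$ vanishes nowhere on $Y_{\{0\}}$. As $n\ge2$, some vertex $w$ also has $w_i>0$ for an $i\ne j$. Then $\{x^w=1\}$ contains a loop on which $x_j$ has non-zero winding number. Hence $H^1(Y_{\{0\}};\QQ)\ne0$, whereas $G_{\{0\}}=\CC^n$. So $\{0\}$ is essential, and by \eqref{eq:betti} both conditions of the lemma fail.
\end{proof}

A value outside $B_f$ is clearly regular and cohomologically trivial. We now prove the converse, starting with the higher dimensions.

\begin{proposition}\label{prop:high}
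Let $n\ge4$. If $b$ is regular and cohomologically trivial, then $b\notin B_f$.
\end{proposition}

\begin{proof}
We use the notation \eqref{eq:N}, with $D$ sufficiently small. We check the hypothesis of Lemma \ref{lem:triv} for $t\in D\setminus\{b\}$.

Let $\LL$ be admissible at $b$. The morphism $R(f|_{\Int N})_!\LL\to Rf_!\LL$ is an isomorphism at $b$, and both complexes have locally constant cohomology sheaves on $D$. So it is an isomorphism at $t$. By Poincar\'e duality this means that $H_*(W_t,N_t;\LL)=0$. If $b=f(0)$, then $U=\CC^n$ by Lemma \ref{lem:coh}. So in all cases Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:acyc}
H_*(W_t,N_t;\ZZ)=0,\qquad H_*(W_t,N_t;\ZZ[\pi_1(U)])=0 .
\end{equation}

A fiber of $f$ can contain a coordinate hyperplane only if it is the fiber over $f(0)$ and $J\ne\emptyset$. Therefore $W_b\cap T$ and $W_t\cap T$ are Zariski dense in the smooth varieties $W_b$ and $W_t$. By Lemma \ref{lem:pi}, both $W_b$ and $W_t$ are connected, and their fundamental groups are quotients of $\pi_1(T)=\ZZ^n$. As $N_t$ is homotopy equivalent to $W_b$, the groups $\pi_1(N_t)$ and $\pi_1(W_t)$ are abelian. By \eqref{eq:acyc} the map $\pi_1(N_t)\to\pi_1(W_t)$ is an isomorphism.

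If $j\notin J$, then $f$ is not constant on $\{x_j=0\}$. Since $D$ is small, $W_t$ meets the open torus of this hyperplane transversally at some point. So the $j$-th generator of $\ZZ^n$ is trivial in $\pi_1(W_t)$. It follows that $\pi_1(W_t)\to\pi_1(U)=\ZZ^J$ is an isomorphism.

Now take $R'>R$ so large that $W_t$ is obtained from $M=W_t\cap\{|x|\le R'\}$ by attaching an open collar. Put $Q=M\setminus\Int N_t$. The function $|x|^2$ is strictly plurisubharmonic on $W_t$. After a small perturbation away from the two spheres, it is a Morse function with indices $\le n-1$. Reading the handles backwards, we see that $N_t$ is built from $\partial N_t$, and that $M$ and $Q$ are built from $\partial M$, by attaching handles of index $\ge n-1\ge3$. So the inclusions
\[
\partial N_t\subset N_t,\qquad\partial M\subset M,\qquad\partial M\subset Q
\]
are bijective on $\pi_0$ and $\pi_1$. We have seen that the same holds for $N_t\subset M$. Hence it holds for $Q\subset M$ and for $\partial N_t\subset Q$, and all the fundamental groups are identified with $\ZZ^J$.

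By excision and \eqref{eq:acyc} we have $H_*(Q,\partial N_t;\ZZ[\pi_1(Q)])=0$. By Poincar\'e--Lefschetz duality the same holds for $(Q,\partial M)$. Thus $Q$ is an $h$-cobordism, of real dimension $2n-2\ge6$. The $s$-cobordism theorem says that such a cobordism is a product if its Whitehead torsion vanishes (see \cite{Mi}), and the Whitehead group of a free abelian group is zero \cite{BHS}. So $Q\simeq\partial N_t\times[0,1]$, and Lemma \ref{lem:triv} applies.
\end{proof}

For $n\le3$ this argument is not available, and we examine the cones directly. Let $C^\vee\supset\RR^n_+$ be the dual cone of $C$, and let $e_1,\dots,e_n$ be the standard basis.

\begin{lemma}\label{lem:cones}
Let $n\le3$ and $\tau\preceq C$. If $\tau=\{0\}$, assume that $J=\emptyset$. Then $\nu(\tau)\ge0$. If $\nu(\tau)=0$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] The map $p^{-1}(X_\tau)\to X_\tau$ is an isomorphism.
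\item[\rm(b)] We have $n=3$, $\dim\tau=1$ and $X_\tau=\CC^*_u\times\CC^2_{r,y}$. After renumbering the variables, $u=x_1^{v_1}x_2^{v_2}$ with $v_1,v_2>0$, and $r$ and $y/x_3$ are Laurent monomials in $x_1,x_2$. The map $p$ identifies $p^{-1}(X_\tau)$ with $\{r\ne0\}$.
\item[\rm(c)] We have $n=3$ and $\tau=\{0\}$. For each $i$ with $e_i\notin C$, the cone $\kappa_i=\{\eta\in C^\vee\mid\eta_i\le0\}$ is spanned by the $e_j$, $j\ne i$, and one vector whose only negative coordinate is the $i$-th. These cones and $\RR^3_+$ are the maximal cones of a subdivision of $C^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nu(C)=1$. If $\tau$ is a facet, then $\nu(\tau)=1$ unless $\tau$ is a coordinate face, in which case $\nu(\tau)=0$ and (a) holds.

Let $\tau$ have codimension two, and let $a$ be the number of the coordinate facets which contain it. Then $\nu(\tau)=\vol(C/\tau)-a+\delta$, where $\delta=1$ if $\tau$ is a coordinate face and $\delta=0$ otherwise. If $a=2$, then $\vol(C/\tau)=\delta=1$ and (a) holds. If $a\le1$, then $\nu(\tau)\ge0$, with equality only if $a=1$, $\delta=0$ and $C/\tau$ is unimodular. In that case $n=3$, and we may assume that $\tau$ is spanned by a primitive vector $(v_1,v_2,0)$ with $v_1,v_2>0$. Lifts of the two generators of $C/\tau$ complete it to a basis of $\ZZ^3$. One lift has third coordinate $0$, so the other has third coordinate $1$. This is (b).

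It remains to treat $n=3$ and $\tau=\{0\}$. Take a triangulation $\TT_{\{0\}}$ which uses all the lattice points of the bounded faces of $\Theta_{\{0\}}$. It triangulates a disc. Each boundary edge spans with $0$ a triangle without further lattice points, which has volume one. So the number of boundary edges is $l=\sum_\rho\vol(\rho/\{0\})$, where $\rho$ runs through the facets of $C$. There are at least $l-2$ triangles, and so $\vol(C/\{0\})\ge l-2$. Let $\alpha$ be the number of the indices $i$ with $e_i\notin C$, and let $\beta$ be the number of non-coordinate facets. Then \eqref{eq:nu} gives
\[
\nu(\{0\})\ge(\beta-2)+(3-\alpha)-1=\beta-\alpha .
\]
Since $J=\emptyset$, each coordinate plane contains a non-zero point of $C$. Therefore
\begin{equation}\label{eq:twoneg}
\text{no vector of $C^\vee$ has two negative coordinates.}
\end{equation}
If $e_i\notin C$, then the inner normal of some non-coordinate facet has a negative $i$-th coordinate. By \eqref{eq:twoneg}, different indices require different facets. So $\beta\ge\alpha$ and $\nu(\{0\})\ge0$.

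Suppose that $\nu(\{0\})=0$, so that $\beta=\alpha$. For each $i$ with $e_i\notin C$, exactly one generator $\eta^i$ of $C^\vee$ then has a negative $i$-th coordinate. So $\kappa_i$ is spanned by $\eta^i$ and $C^\vee\cap\{\eta_i=0\}$. If a vector $\eta$ of the latter cone had a negative coordinate, then $\eta+\e\eta^i$ would contradict \eqref{eq:twoneg}. Hence $\kappa_i$ is as described in (c). The cones $\kappa_i$ and $\RR^3_+$ cover $C^\vee$. Moreover $\kappa_i\cap\RR^3_+$ is their common facet, and $\kappa_i\cap\kappa_j$ is the third coordinate ray for $i\ne j$. This proves (c).
\end{proof}

\begin{proposition}\label{prop:low}
Let $n\le3$, and let $b$ be a regular value. If $b=f(0)$, assume that $J=\emptyset$. Then $E_f(b)\ge0$, and $E_f(b)=0$ implies $b\notin B_f$.
\end{proposition}

\begin{proof}
For $q\in\Sigma_b$ put $E(q)=\chi(\pphi_{F-b}(Rp_!k[n])_q)$. By Lemma \ref{lem:local}, Proposition \ref{prop:index} and \eqref{eq:cnu},
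\begin{equation}\label{eq:E}
E_f(b)=\sum_{q\in\Sigma_b}E(q),\qquad E(q)=\sum_\tau m_\tau(q)\,\nu(\tau).
\end{equation}
All the terms are non-negative by Lemma \ref{lem:cones}. Assume from now on that $E_f(b)=0$. Then each $q\in\Sigma_b$ has $E(q)=0$ and lies in an orbit $T_\tau$ with $\nu(\tau)=0$.

We shall use the following consequence of additivity. Let $g$ be a holomorphic germ on $(\CC^3,0)$ and $r$ a coordinate, and suppose that $g$ and $g|_{r=0}$ have at most isolated critical points. Then, with $\mu$ denoting the Milnor number,
\begin{equation}\label{eq:mu}
\chi\bigl(\pphi_{g-g(0)}(k_{\{r\ne0\}}[3])_0\bigr)=\mu(g)+\mu(g|_{r=0}).
\end{equation}

\smallskip\noindent
\emph{Step 1: in the cases {\rm(a)} and {\rm(c)}, the point $q$ has a neighborhood $\Omega_q$ such that $|df|$ is bounded away from zero on $p^{-1}(\Omega_q)$.}
In case (a) this holds because $b$ is regular.

In case (c) the subdivision of $C^\vee$ defines a toric variety $\tl X$ which contains $\CC^3$ as an open subset, and $p$ extends to a proper morphism $\varpi\colon\tl X\to X$. The fiber $\varpi^{-1}(q)$ over the vertex is the union of the orbits whose cones meet $\Int C^\vee$. Since $C^\vee$ coincides with $\kappa_i$ in the half-space $\eta_i<0$, the proper faces of $\kappa_i$ which contain $\eta^i$ lie in $\partial C^\vee$. So $\varpi^{-1}(q)\setminus\CC^3$ consists only of the fixed points $o_i$ of the cones $\kappa_i$.

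At the points of $\varpi^{-1}(q)\cap\CC^3$ the function $f$ is a submersion. As $\varpi$ is proper, it follows that $E(q)=\sum_iE(o_i)$, where $E(o_i)$ is the Euler characteristic of $\pphi_{F\circ\varpi-b}(k_{\CC^3}[3])$ at $o_i$.

Say $i=3$, and let $\eta^3=(a_1,a_2,-c)$ be primitive, with $a_1,a_2\ge0$ and $c>0$. The formulas
\[
x_1=y_1r^{a_1},\qquad x_2=y_2r^{a_2},\qquad x_3=r^{-c}
\]
present the affine chart of $\kappa_3$ as the quotient of $\CC^3_{y_1,y_2,r}$ by a cyclic group of order $c$. This group acts freely on $\{r\ne0\}$, which is the preimage of $\CC^3\subset\tl X$, and the origin is the only point over $o_3$.

Let $g(y_1,y_2,r)$ be the pull-back of $F$. Near the origin it has no critical point with $r\ne0$, because $b$ is regular. At a critical point of $g|_{r=0}$ the functions $y_1\partial_{y_1}g$, $y_2\partial_{y_2}g$ and $r\partial_rg$ vanish, so that this point is mapped to $\Sigma$. If it is close to the origin, it is mapped to $q$, and hence it is the origin. Thus \eqref{eq:mu} applies, and
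\[
c\,E(o_3)=\mu(g)+\mu(g|_{r=0})\ge0 .
\]
Since $E(q)=0$, we get $\mu(g|_{r=0})=0$. So for $j=1$ or $j=2$ the function $\partial_{y_j}g=r^{a_j}\partial_jf$ does not vanish at the origin. As $a_j\ge0$, this bounds $|df|$ away from zero near $o_3$. The claim now follows from the properness of $\varpi$.

In both cases put $h_q=2+|x|^2$ and $\xi_q=|df|^{-2}\sum_i\overline{\partial_if}\,\partial_i$. On $p^{-1}(\Omega_q)$ we have
\begin{equation}\label{eq:est}
\xi_qf=1,\qquad \xi_q\log h_q\ \text{ is bounded}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the case {\rm(b)}.}
The critical points of $F$ and of $F|_{r=0}$ on $X_\tau$ lie in $\Sigma$, so they are isolated. By \eqref{eq:mu} and $E(q)=0$, the point $q$ is not critical for $F|_{r=0}$. Since $\partial_uF(q)=0$, this means that $\partial_yF(q)\ne0$. For a small neighborhood $\Omega_q$ of $q$, the function $|\partial_3f|$ is then bounded below on $p^{-1}(\Omega_q)$ by a positive multiple of the modulus of a Laurent monomial in $x_1,x_2$.

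On this set $u=x_1^{v_1}x_2^{v_2}$ is bounded away from zero. So $|x_1|^{-1}$ and $|x_2|^{-1}$ grow at most polynomially in $|x_1|+|x_2|$. Hence for some integer $M\ge1$
\[
|\partial_3f|^{-1}\le\mathrm{const}\cdot(2+|x_1|^2+|x_2|^2)^{M/2}.
\]
Then \eqref{eq:est} holds for $\xi_q=(\partial_3f)^{-1}\partial_3$ and $h_q=(2+|x_1|^2+|x_2|^2)^M+|x_3|^2$.

\smallskip\noindent
\emph{Step 3: gluing.}
Choose smooth functions $\CC^N\to[0,1]$ with disjoint compact supports, one for each $q\in\Sigma_b$, equal to $1$ near $q$. Let $\beta_q$ be their pull-backs to $\CC^n$, and shrink $\Omega_q$ so that $\beta_q=1$ on $p^{-1}(\Omega_q)$. Put
\[
\psi=\sum_q\beta_q\log h_q+\Bigl(1-\sum_q\beta_q\Bigr)\log(2+|x|^2).
\]
All the logarithms here are comparable with $\log(2+|x|^2)$, so $\psi$ is positive and proper. The functions $x_i\partial_i\log h_q$ are bounded. So are the $x_i\partial_i\beta_q$, because $T$ acts linearly on $\CC^N$. Therefore $|x_i\partial_i\psi|\le\mathrm{const}\cdot\psi$.

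Take smaller neighborhoods $\Omega'_q\Subset\Omega_q$, and a disc $D$ around $b$ with $\overline D\cap F(\Sigma)\subset\{b\}$. By Lemma \ref{lem:finite}, $|\theta|$ is bounded away from zero on $F^{-1}(D)\setminus\bigcup_q\Omega'_q$. Over this set the field $\xi_0=|\theta|^{-2}\sum_i\overline{\theta_i}\,x_i\partial_i$ satisfies
\begin{equation}\label{eq:est2}
\xi f=1,\qquad|\xi\psi|\le\mathrm{const}\cdot\psi .
\end{equation}
By \eqref{eq:est} so does $\xi_q$ over $\Omega_q$. These conditions are convex. A partition of unity thus gives a smooth field $\xi$ of type $(1,0)$ which satisfies \eqref{eq:est2} on all of $f^{-1}(D)$. For $\lambda\in\CC$ the real field $\lambda\xi+\overline{\lambda\xi}$ lifts the constant field $\lambda$. By Gronwall's inequality, $\psi$ stays bounded on its trajectories in finite time. These flows trivialize $f$ over $D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:betti} and \ref{thm:three}]
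By Lemma \ref{lem:coh} and Propositions \ref{prop:high} and \ref{prop:low}, a value lies outside $B_f$ if and only if it is regular and cohomologically trivial. Together with \eqref{eq:betti}, this is Theorem \ref{thm:betti}. By Lemma \ref{lem:coh} it gives Theorem \ref{thm:main}. Theorem \ref{thm:three} follows from Proposition \ref{prop:low} and the last assertion of Lemma \ref{lem:coh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We know that $K_\tau\subset\tl K_\tau$. By Proposition \ref{prop:model} and \eqref{eq:cnu}, the Euler characteristic of $(G_\tau,Y_\tau)$ is $\pm\nu(\tau)$. This proves (i).

For (ii), embed $X$ in $\CC^N$ by all the non-zero lattice points of $\Gamma_\infty(f)$. Then $F$ extends to a generic affine linear function. The set $\overline{T^*_{T_\tau}\CC^N}\setminus T^*_{T_\tau}\CC^N$ has dimension $<N$, so it misses the graph of a generic constant covector. Hence $m_\tau(q)>0$ only for $q\in T_\tau$, and $\tl K_\tau=K_\tau$.
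\end{proof}

\begin{remark}\label{rem:three}
Let $n=3$, and let $b\ne f(0)$ be regular. The proof of Proposition \ref{prop:low} gives an explicit test. We have $b\notin B_f$ if and only if each $q\in\Sigma_b$ falls under case (a) of Lemma \ref{lem:cones}, or under case (b) with $\partial_yF(q)\ne0$. The second possibility occurs for \eqref{eq:easy}, where $F=y+r+u^2-2u$. It has to be excluded in \cite[Theorem 1.4]{T}, which asserts that $K_f\setminus\{f(0)\}\subset B_f$ for $n=3$ when the singularities at infinity are isolated.
\end{remark}

We end with the examples announced in Section \ref{sec:1}. Put $g(r)=r^2-2r$; its only critical value is $-1$. In each example $\Gamma_\infty(f)$ is an $n$-simplex, and the only exponents of $f$ on the facet opposite to $0$ are its vertices. So our standing assumption holds.

\begin{example}\label{ex:four}
Let $f=g(u)+x+x^2y+x^2y^2z$ on $\CC^4$. It has no critical point. Here $X=\CC^4$ and $F=g(u)+z_1+z_2+z_3$. If $\tau$ is the $u$-axis, then $m_\tau(-1)=1$, and $m_\rho(-1)=0$ for $\rho\ne\tau$. There is one coordinate face $\rho\succeq\tau$ in each of the dimensions $1,2,3,4$. The identities \eqref{eq:E} hold for every $n$, and they give $E_f(-1)=\nu(\tau)=0$.

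On the other hand $G_\tau\simeq\CC^3$, while $x$ vanishes nowhere on $Y_\tau$ and has non-zero winding number on a loop in $\{u=x^2y=1\}$. So $\tau$ is essential, and $-1\in B_f$.
\end{example}

\begin{example}\label{ex:tors}
Let $P=y^a$ or $P=y^a+z^c$, with $a,c\ge2$. In the variables $u,s,x,w$ and those of $P$, consider
\begin{align*}
f_1&=g(us)+uP+x+x^2(w+u),\\
f_2&=g(us)+u\bigl(P+x+x^2(w+1)\bigr).
\end{align*}
For $f_1$ we have $U=\CC^n$, and for $f_2$ we have $U=\{u\ne0\}$. In both cases $-1$ is a critical value of an atypical edge. The derivatives in $w$ and $x$ show that it is a regular value of $f_i$.

Let $\LL$ be admissible at $-1$. On $U\cap\{x\ne0\}$ we can use $f_i$ as a coordinate in place of $w$, so this set contributes nothing to $\pphi_{-1}(Rf_{i!}\LL)$. On $\{x=0\}$ and near the value $-1$ we have $u\ne0$ and $f_i=g(r)+uP$, where $r=us$ is a coordinate. The direct images under $g$ and under $uP$ are locally constant outside $-1$ and $0$ respectively. By the Sebastiani--Thom isomorphism \cite{M2}, $\pphi_{-1}(Rf_{i!}\LL)$ is, up to a shift, the tensor product of their vanishing cycles. The first factor has dimension one. By homogeneity, the second is the homology of $\{u\ne0\}$ relative to $\{uP=1\}\simeq\{P\ne0\}$.

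Hence $-1\notin B_{f_1}$ if and only if $P\colon\{P\ne0\}\to\CC^*$ is an isomorphism on integral homology. Likewise $-1\notin B_{f_2}$ if and only if this holds on the infinite cyclic coverings, that is, if and only if $P^{-1}(1)$ is acyclic. This has three consequences.
\begin{itemize}
\item[(i)] For $P=y^a$ we have $-1\in B_{f_1}$, although $Rf_{1*}\QQ$ has locally constant cohomology sheaves near $-1$.
\item[(ii)] For $P=y^a+z^c$ the set $\{P\ne0\}$ is homotopy equivalent to the complement of a torus link with $\gcd(a,c)$ components. So $-1\in B_{f_1}$ if and only if $\gcd(a,c)>1$.
\item[(iii)] For $P=y^2+z^3$ we have $-1\in B_{f_2}$, although $Rf_{2*}\ZZ$ has locally constant cohomology sheaves near $-1$.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{BHS}
Bass, H., Heller, A. and Swan, R. G. \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES, 22 (1964): 61-79.

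\bibitem{BWW}
Bj\"orner, A., Wachs, M. L. and Welker, V. \emph{Poset fiber theorems}, Trans. Amer. Math. Soc., 357 (2005): 1877-1899.

\bibitem{B}
Broughton, S. A. \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math., 92 (1988): 217-241.

\bibitem{D}
Dimca, A. Sheaves in topology, Springer-Verlag, 2004.

\bibitem{E}
Esterov, A. \emph{The discriminant of a system of equations}, Adv. Math., 245 (2013): 534-572.

\bibitem{GKZ}
Gelfand, I. M., Kapranov, M. M. and Zelevinsky, A. V. Discriminants, resultants, and multidimensional determinants, Birkh\"auser, 1994.

\bibitem{G-M}
Goresky, M. and MacPherson, R. Stratified Morse theory, Springer-Verlag, 1988.

\bibitem{H-L}
H\`a, H. V. and L\^e, D. T. \emph{Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam., 9 (1984): 21-32.

\bibitem{K-S}
Kashiwara, M. and Schapira, P. Sheaves on manifolds, Springer-Verlag, 1990.

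\bibitem{K}
Kouchnirenko, A. G. \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math., 32 (1976): 1-31.

\bibitem{L-R}
L\^e, D. T. and Ramanujam, C. P. \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math., 98 (1976): 67-78.

\bibitem{M}
Massey, D. B. \emph{A little microlocal Morse theory}, Math. Ann., 321 (2001): 275-294; arXiv:math/0006185.

\bibitem{M2}
Massey, D. B. \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math., 125 (2001): 353-362.

\bibitem{M-T}
Matsui, Y. and Takeuchi, K. \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math., 226 (2011): 2040-2064; arXiv:0807.3163.

\bibitem{Me}
Meigniez, G. \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc., 354 (2002): 3771-3787.

\bibitem{Mi}
Milnor, J. \emph{Whitehead torsion}, Bull. Amer. Math. Soc., 72 (1966): 358-426.

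\bibitem{N-Z}
N\'emethi, A. and Zaharia, A. \emph{On the bifurcation set of a polynomial function and Newton boundary}, Publ. Res. Inst. Math. Sci., 26 (1990): 681-689.

\bibitem{O}
Oka, M. Non-degenerate complete intersection singularity, Hermann, 1997.

\bibitem{P}
Parusi\'nski, A. \emph{On the bifurcation set of complex polynomial with isolated singularities at infinity}, Compositio Math., 97 (1995): 369-384.

\bibitem{RSTZ}
Ruddat, H., Sibilla, N., Treumann, D. and Zaslow, E. \emph{Skeleta of affine hypersurfaces}, Geom. Topol., 18 (2014): 1343-1395.

\bibitem{S-T}
Siersma, D. and Tib\u ar, M. \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J., 80 (1995): 771-783.

\bibitem{S}
Suzuki, M. \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\CC^2$}, J. Math. Soc. Japan, 26 (1974): 241-257.

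\bibitem{T}
Takeuchi, K. \emph{Bifurcation values of polynomial functions and perverse sheaves}, Ann. Inst. Fourier, 70 (2020): 597-619; arXiv:1401.0762.

\bibitem{Z}
Zaharia, A. \emph{On the bifurcation set of a polynomial function and Newton boundary II}, Kodai Math. J., 19 (1996): 218-233.

\end{thebibliography}
\end{document}
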